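# Universal scaling limits for supercritical skew-product maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic $\mathrm{SL}(2,\mathbb R)$ skew-product maps over an irrational rotation that have a positive Lyapunov exponent $L$ and are not uniformly hyperbolic. Along the continued fraction denominators $q$, and at typical base points, the $q$-th iterate is shown to be asymptotic to $e^{qL}$ times a product of sines times a projection. No arithmetic, symmetry, or largeness assumption is needed. For maps of acceleration one and degree zero, the sines are determined by the rotation number and a phase. At quadratic irrational frequencies this leads to universal scaling limits. In particular, the limits found by Koch for the golden mean and large coupling exist for the almost Mathieu maps at every coupling $\lambda>1$, and have analogues at every quadratic irrational, as he conjectured.

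## 1. Introduction and main results

Let $\alpha\in(0,1)$ be irrational, with continued fraction approximants $p_n/q_n$, and let $A:\mathbb T\to\mathrm{SL}(2,\mathbb R)$ be real analytic, where $\mathbb T=\mathbb R/\mathbb Z$. This paper describes the products
$$A^{*q}(x)=A(x+(q-1)\alpha)\cdots A(x+\alpha)A(x)\tag{1.1}$$
for $q=q_n$, on windows of size $1/q$, when the Lyapunov exponent $L$ is positive. We use the notation (1.1) for scalar functions as well. The basic example is the almost Mathieu (AM) factor
$$A(x)=\begin{bmatrix}-2\lambda\cos2\pi(x+\alpha/2)-E&-1\\1&0\end{bmatrix}.\tag{1.2}$$
It is *reversible*: $SA(x)S=A(-x-\alpha)^{-1}$, where $S=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

Koch [21] treated the inverse golden mean, a class of "periodic" rotation numbers in $\mathbb Q(\alpha)$, and large $\lambda$. He proved that a subsequence of the rescaled and suitably normalized products converges to an entire function times a matrix of rank one. The function is the same for nearby reversible families, and $E/\lambda$ is analytic in $1/\lambda$ near zero. The proof is a perturbation of $\lambda=\infty$.

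He conjectured that this extends to all $\lambda>1$ and all quadratic irrationals, and that the normalization for (1.2) can be taken to be $e^{-qL}$. He also raised the cases of gap rotation numbers, and of non-periodic rotation numbers and frequencies. We prove the conjectures and treat these further cases. Closeness to (1.2) is replaced by a condition on Avila's acceleration.

Let $L(y)$ be the Lyapunov exponent of $A(\cdot+iy)$, and assume that $L=L(0)>0$. We need the following facts from [16]. For small $|y|$ one has $L(y)=L+2\pi\omega|y|$, where the *acceleration* $\omega$ is a nonnegative integer. It vanishes precisely when $A$ is uniformly hyperbolic. For small $\operatorname{Im}x>0$ the map is always uniformly hyperbolic, and the projection $P(x)$ onto the unstable direction, along the stable one, is holomorphic. For almost every real $x$, the projection $P(x)$ is given by Oseledets' theorem.

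Choose a continuous nonvanishing unstable section $u$ over a line $\operatorname{Im}x=y$, with $y>0$ small, and write $A(x)u(x)=\mu(x)u(x+\alpha)$. The mean of $\log|\mu|$ is $L(y)$, and the winding number of $\mu$ is $-\omega$. So
$$\mu(x)=(-1)^\omega\exp\bigl(L+2\pi i(\theta-\omega x)+\psi(x)\bigr),\tag{1.3}$$
with $\theta$ real and $\psi$ periodic of mean zero. Modulo $\Gamma=\mathbb Z+\alpha\mathbb Z$, the *phase* $\theta$ does not depend on $u$ or $y$. Any representative may be used in the theorems below. If $A$ is homotopic to a constant, we denote its fibered rotation number [1,2] by $\rho$.

**Definition 1.1.** We call $A$ *simple* if $L>0$, $\omega=1$, and $A$ is homotopic to a constant. Its *model* is the function
$$\varphi(x)=2\cos2\pi\rho-2\cos2\pi(x-\theta)=s(x-\theta-\rho)\,s(x-\theta+\rho),\qquad s(x)=2\sin\pi x .\tag{1.4}$$

Our first result is the following.

**Theorem 1.2.** *Let $\alpha$ be a quadratic irrational and let $A$ be simple. Assume that $\rho$ and $x_0-\theta$ belong to $\mathbb Q(\alpha)$. Let $\nu\in\{0,1,2\}$ be the number of signs for which $x_0-\theta\pm\rho\in\Gamma$. Then there are an integer $\ell\ge1$, nonzero entire functions $a_1,\dots,a_\ell$ with only real zeros, and a real matrix $\mathtt A$ of rank one, such that*
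$$\lim_{\substack{n\to\infty\\ n\equiv r\ (\mathrm{mod}\ \ell)}}q_n^{-\nu}e^{-q_nL}A^{*q_n}(x_0+z/q_n)=a_r(z)\,\mathtt A,\tag{1.5}$$
*locally uniformly in $z\in\mathbb C$. The integer $\ell$ and the functions $a_r$ depend only on $\alpha$, $\rho$, and $x_0-\theta$. The matrix $\mathtt A$ is a projection if $\nu=0$, and nilpotent otherwise.*

The functions $a_r$ are given as infinite products in Section 6. We also show there that $2\theta\in\Gamma$ for simple reversible factors. For these, the condition on $x_0$ is automatic at $x_0=0$ and $x_0=\frac12$.

**Corollary 1.3.** *Let $\alpha$ be a quadratic irrational, $\rho\in\mathbb Q(\alpha)\cap[0,\frac12]$, and $\lambda>1$. Let $E$ be an energy in the AM spectrum at which (1.2) has rotation number $\rho$. Then (1.5) holds at $x_0=0$ and $x_0=\frac12$, with $e^L=\lambda$, with $\theta=-\alpha/2$, and with functions $a_r$ that do not depend on $\lambda$.*

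*Suppose also that $2\rho\notin\Gamma$. Then $\nu=0$, and $E=\lambda\,\mathcal E(1/\lambda)$ for a function $\mathcal E$ that is real analytic on $(-1,1)$. Every reversible factor with rotation number $\rho$ that is close enough to (1.2) on a given complex strip has the same limit functions $a_r$.*

All periodic rotation numbers of [21] satisfy $2\rho\notin\Gamma$. The corollary also covers the gap edges. For example, $\rho=\alpha/2$ and $x_0=0$ give $\nu=2$, so the normalization $e^{-qL}$ fails there by a factor $q^2$.

Theorem 1.2 comes from a comparison of $A$ with its model that needs no periodicity. Put $\beta(\alpha)=\limsup q_n^{-1}\log q_{n+1}$. Call $x$ *nonresonant* if $\varphi(x+k\alpha)\neq0$ for all $k\in\mathbb Z$ and $\log|\varphi(x+k\alpha)|=o(|k|)$. Almost every real $x$ is nonresonant, and so is every non-real $x$.

**Theorem 1.4.** *Let $\beta(\alpha)=0$, let $A$ be simple with any rotation number, and let $x_0\in\mathbb R$ be nonresonant. There is a real projection $\mathtt A$ of rank one such that, for every $R>0$,*
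$$A^{*q_n}(x)=e^{q_nL}\varphi^{*q_n}(x)\bigl(\mathtt A+O(1/q_n)\bigr),\qquad x=x_0+z/q_n ,\tag{1.6}$$
*uniformly for $|z|\le R$ at distance at least $1/R$ from the zeros of $z\mapsto\varphi^{*q_n}(x_0+z/q_n)$.*

For typical base points, we can drop all conditions on the frequency and the homotopy class, and allow any positive acceleration.

**Theorem 1.5.** *Let $\alpha$ be any irrational number. Assume that $L>0$ and that $A$ is not uniformly hyperbolic. Then there are functions $\varphi_n$, each a product of $2\omega$ factors $s(x-\zeta)$ with $\zeta$ real, such that*
$$\frac{A^{*q_n}(x)}{e^{q_nL}\varphi_n^{*q_n}(x)}\longrightarrow P(x)\tag{1.7}$$
*in measure on $\mathbb T$. The functions $\log|\varphi_n^{*q_n}|$ are bounded in $L^2(\mathbb T)$, and for every $R>0$,*
$$\sup_{|z|\le R}\bigl\|e^{-q_nL}A^{*q_n}(x+z/q_n)-\varphi_n^{*q_n}(x+z/q_n)P(x)\bigr\|\longrightarrow0\tag{1.8}$$
*in measure. If $A$ is simple, then one can take $\varphi_n=\varphi$.*

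The idea that a strong coupling fixed point governs the whole localized phase goes back to numerical work of Ketoja and Satija [5]; see also [8,20]. Limits of scalar sine products were obtained in [17,18,19].

Our method is based on the zeros of finite products. Goldstein and Schlag showed that local zero counts add under concatenation [9,15], and Han and Schlag related the total count to the acceleration [22]. For Schrödinger factors and Diophantine $\alpha$, Ge and Jitomirskaya [23] proved by duality that most supercritical energies are eigenvalues for exactly $2\omega$ phases modulo $\Gamma$. They also factor the trace into sines, up to a factor $e^{o(q)}$. Here we need precision $1+o(1)$. We sort the zeros into $2\omega$ orbits by a counting argument, and we use a signed count to locate these orbits in terms of $\rho$.

Section 2 collects estimates on finite products, and Section 3 contains the counting argument. Theorem 1.5 is proved in Section 4, Theorem 1.4 in Section 5, and Theorem 1.2 and its corollary in Section 6.

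**Remarks.**

- The products in [21] are centered and are rescaled by powers of $\alpha$. This amounts to taking $x_0\in\{0,\frac12\}$ and making a convergent affine change of $z$ in (1.5). Inverse products are obtained by taking adjugates.
- The rescaled zeros in (1.8) have density $2\omega$, so different accelerations give different limits. For factors that are not simple, we do not identify $\varphi_n$, and we do not treat a prescribed base point.
- We prove analyticity of the level sets of $\rho$ only in the AM family. The hyperbolicity theorem of [21] is neither used nor extended.

## 2. Finite products

**Convention 1.** From now on $L>0$ and $\omega\ge1$. We write $\langle x\rangle=\operatorname{dist}(x,\mathbb Z)$. Zeros are counted modulo $1$ and with multiplicity. A holomorphic function is called real if it is real on $\mathbb R$. The letters $c,C$ denote positive constants whose values may change.

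Fix $h>0$ so small that the facts quoted from [16] apply for $|\operatorname{Im}x|\le4h$, and that $L(4h)\le1.005L$. Uniformly in this strip,
$$\log\|A^{*k}(x)\|\le kL(\operatorname{Im}x)+o(k).\tag{2.1}$$
On the lines $\operatorname{Im}x=0,\pm4h$ this follows from unique ergodicity [6], and between them from the three lines theorem.

Given a real unit row vector $w$ and a real unit column vector $v$, put
$$f_j(x)=wA^{*j}(x)v,\qquad f_{a,b}(x)=f_{b-a}(x+a\alpha).$$
We choose $v$ and $w$ with the following properties.

(i) $wPv\ne0$ almost everywhere on $\mathbb T$, and $wPv\not\equiv0$ on $0<\operatorname{Im}x<4h$.

(ii) For large $j$, the set of points in $|\operatorname{Im}x|\le2h$ where $|f_j|<e^{-0.005jL}\|A^{*j}\|$ has area at most $e^{-0.001jL}$.

Almost every choice works. For (i), use Fubini's theorem. For (ii), note that for any complex matrix $M\neq0$ the event $|wMv|<t\|M\|$ has probability at most $C\sqrt t$, and apply Markov's inequality and the Borel–Cantelli lemma.

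Next choose $y$ and $\eta>0$ such that the band $|\operatorname{Im}x-y|\le2\eta$ lies in $0<\operatorname{Im}x<h$ and contains no zero of $wPv$. All but countably many $y\in(0,h)$ are allowed. On this band we use the section $u=Pv/(wPv)$ in (1.3). Uniform hyperbolicity gives
$$f_j(x)=\mu^{*j}(x)\,wP(x)v\,\bigl(1+O(e^{-jL})\bigr).\tag{2.2}$$
So for large $j$, the function $f_j$ has no zeros in the band, and its winding number there is $-\omega j+\mathrm{const}$. Being real, it has $2\omega j+\mathrm{const}$ zeros in $|\operatorname{Im}x|<y$.

The next estimate is well known; compare [12,23].

**Lemma 2.1.** *Let $K\to\infty$, either along the sequence $q_n$, or arbitrarily if $\beta(\alpha)=0$. Then $\langle k\alpha\rangle\ge e^{-o(K)}$ for $0<k<K$, and uniformly in $x\in\mathbb C$,*
$$|s^{*K}(x)|\ge e^{-o(K)}\min_{0\le k<K}|s(x+k\alpha)| .$$

**Proof.** Recall that $\langle k\alpha\rangle\ge1/(2q_n)$ for $0<k<q_n$. This gives the first claim. Since $|s(t+iy)|^2=s(t)^2+4\sinh^2\pi y$, it suffices to prove the second for real $x$. For small $t>0$, write
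$$\log|s|=\log\max(|s|,t)-\log^+(t/|s|).$$
The first term is continuous with nonnegative mean, so its Birkhoff sums are at least $-o(K)$.

Let $q_n\le K<q_{n+1}$, and cut the orbit into $\lceil K/q_n\rceil$ blocks of length at most $q_n$. In each block, the points other than the one closest to $\mathbb Z$ contribute at most $\sum_{i\ge1}\log^+(tq_n/i)\le tq_n$ to the second term. Apart from the closest point of the whole orbit, at most $K/q_n$ points remain, and none if $K=q_n$. Each of them has $|s|\ge1/q_{n+1}$, so together they contribute $o(K)$. Now let $t\to0$. **QED**

**Convention 2.** We work with pairs of integers $(m,K)$, with $m\to\infty$, of one of two kinds.

(a) $\beta(\alpha)=0$, $m$ is arbitrary, and $K=(4\omega+1)m$.

(b) $K=q_n$ and $\sqrt K\le m=o(K)$. Here $m/K$ tends to zero so slowly that the terms $o(K)$ in (2.1), in Lemma 2.1, and in the next proof are $o(m)$. These terms do not depend on $m$.

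The following large deviation bound combines the shifted intervals of [7] with subharmonic averaging, as in [9,10].

**Lemma 2.2.** *There is a constant $\kappa\in(0,L)$, independent of $y$, such that the following holds for large $m$, with $\varepsilon=e^{-\kappa m}$. If $m\le j\le2m$, $|\operatorname{Im}x|\le h$, and $f_j$ has no zero within distance $\varepsilon^3$ of $x$, then $|f_j(x)|\ge e^{0.95jL}$.*

**Proof.** Fix a line $\operatorname{Im}x=y'$ with $|y'|\le2h$. Let $\mathcal B$ be the set of its points where $\|A^{*j}\|<e^{0.995jL}$. The function $G=\log\|A^{*(j+K)}\|$ is subharmonic, and $0\le G\le CK$ for $|\operatorname{Im}x|\le4h$. By the Riesz representation,
$$G(x)=\int\log|s(x-\zeta)|\,d\varpi(\zeta)+H(x),\qquad|\operatorname{Im}x|\le2h,$$
where $\varpi\ge0$ has mass at most $CK$, and $|\nabla H|\le CK$. The mean of $G$ over our line is at least $(j+K)L(y')$.

Let $x\in\mathcal B$ and $0\le k<K$. Since $A^{*j}(x)$ is a subproduct of $A^{*(j+K)}(x-k\alpha)$, (2.1) gives
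$$G(x-k\alpha)\le(j+K)L(y')-0.005mL+o(K).$$
Average over $k$. The average of $H$ differs from its mean by $o(K)$, by unique ergodicity and the gradient bound. Hence
$$\int Y(x-\zeta)\,d\varpi(\zeta)\ge cmK,\qquad Y(x)=\pi K|\operatorname{Im}x|-\sum_{k=0}^{K-1}\log|s(x-k\alpha)| .$$
In either half-plane, $e^{Y/2}$ is the modulus of $\prod_k(1-e^{\pm2\pi i(x-k\alpha)})^{-1/2}$. So its mean over a horizontal line is largest for the real line, where it is at most $e^{o(K)}$ by Lemma 2.1. Jensen's inequality for the normalized measure $\varpi$, followed by Markov's inequality, gives $|\mathcal B|\le e^{-cm}$.

By (ii), the set in $|\operatorname{Im}x|\le2h$ where $|f_j|<e^{0.99jL}$ therefore has area at most $e^{-cm}$. Take $\kappa<\min(c/7,L)$, and let $x$ be as in the statement. The function $1.01jL-\log|f_j|$ is positive and harmonic in the disk of radius $\varepsilon^3$ about $x$. It is at most $0.02jL$ at some point within $\varepsilon^3/2$ of $x$. By Harnack's inequality it is at most $0.06jL$ at $x$. **QED**

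Call $x$ *good* if $|\operatorname{Im}x|\le h$ and none of $f_m,\dots,f_{2m}$ vanishes within distance $\varepsilon^3$ of $x$. Define the approximate multiplier
$$\mu_m=f_{-m,1}/f_{-m,0}.$$
By (2.2), $\mu_m=\mu\,(1+O(e^{-mL}))$ on the band. The next lemma is a scalar form of the avalanche principle [9].

**Lemma 2.3.** *Suppose that $x+k\alpha$ is good for $a\le k\le b+1$, where $b-a\ge m$. Then, uniformly in $a$ and $b$,*
$$|f_{a,b}(x)|\ge e^{(b-a)L/2},\qquad\frac{f_{a,b+1}(x)}{f_{a,b}(x)}=\mu_m(x+b\alpha)\bigl(1+O(e^{-mL})\bigr).\tag{2.3}$$

**Proof.** Since $\det A=1$,
$$f_{a,b+1}f_{a+1,b}-f_{a,b}f_{a+1,b+1}=\det\begin{bmatrix}wA(x+b\alpha)\\w\end{bmatrix}\det\bigl[A(x+a\alpha)v,\ v\bigr]=O(1).$$
We prove the first bound for all subintervals, by induction on the length. For lengths in $[m,2m]$ it follows from Lemma 2.2. Assume it for lengths in $[m,j]$, where $j\ge2m$. For $m<b-a\le j$, the identity above gives
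$$\frac{f_{a,b+1}}{f_{a,b}}=\frac{f_{a+1,b+1}}{f_{a+1,b}}\bigl(1+O(e^{-(b-a)L})\bigr).$$
Increasing $a$ up to $b-m$ proves the second claim for lengths up to $j$, with a constant independent of $j$. If $b-a=j+1$, it follows that
$$\frac{f_{a,b}}{f_{a,b-m}}=\frac{f_{b-2m,b}}{f_{b-2m,b-m}}\bigl(1+O(me^{-mL})\bigr).$$
The right side has modulus at least $\frac12e^{(1.9-1.01)mL}\ge e^{mL/2}$. This completes the induction. **QED**

## 3. Zeros and the rotation number

The function $\mu_m$ has $O(m)$ zeros and poles near the real axis. We show that all of them, except for $2\omega$ zeros, cancel along orbits of the rotation.

**Proposition 3.1.** *There are a constant $C_0$, independent of $y$, and a real periodic function $H_0$ of mean zero, holomorphic for $|\operatorname{Im}x|<y+2\eta$, with the following property. For each large $m$ there are real numbers $z_1,\dots,z_{2\omega}$ and a real function $g$, which is a product of $J\le C_0m$ factors $s(x-\zeta)$ with $|\operatorname{Im}\zeta|<y-\eta$, such that*
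$$\mu_m(x)=e^{L+H_0(x)}\,\phi(x)\,\frac{g(x+\alpha)}{g(x)}\bigl(1+O(\varepsilon^{1/3})\bigr),\qquad\phi(x)=\prod_{i=1}^{2\omega}s(x-z_i).\tag{3.1}$$
*This holds for $|\operatorname{Im}x-y|\le\eta$, and on $\mathbb T$ outside a set of measure $O(\varepsilon^{1/3})$.*

**Proof.** *The grid.* By Dirichlet's theorem there is $Q_0\le\varepsilon^{-2}$ with $\langle Q_0\alpha\rangle\le\varepsilon^2$. Its least multiple $Q\ge\varepsilon^{-1}$ satisfies $Q\le\varepsilon^{-2}$ and $\langle Q\alpha\rangle\le2\varepsilon$.

Cut the cylinder $|\operatorname{Im}x|\le y$ into *cells*, using vertical lines $\operatorname{Re}x\in t_0+\mathbb Z/Q$ and horizontal lines $\operatorname{Im}x=\pm y_i$. Here $0<y_0<y_1<\cdots$, the last height is $y$, and both $y_0$ and the gaps are at most $\varepsilon$. Cells that meet $\mathbb R$ are called *central*. The functions $f_m,\dots,f_{2m}$ have $O(m^2)$ zeros in the cylinder. So we can keep all lines at distance at least $m^{-3}/Q$ from these zeros, and also have $wPv\ne0$ on $\operatorname{Im}x=y_0$.

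Let $T$ be translation by the multiple of $1/Q$ nearest to $\alpha$. It permutes the cells of each row. For $|k|\le2K$, the map $T^k$ differs from translation by $k\alpha$ by at most $4K\varepsilon/Q$. This and $\varepsilon^3$ are both $o(m^{-3}/Q)$. Hence $x+k\alpha$ is good for every $x$ on the grid and $|k|\le2K$. By Lemma 2.1, $T$ has no period less than $K$.

*Counting.* Let $N_b(\Delta)$ be the number of zeros of $f_{-m,b}$ in the cell $\Delta$, and put $d=N_1-N_0$. Then $\sum_\Delta d(\Delta)=2\omega$. Applying (2.3) on $\partial\Delta$ and using the argument principle, we get
$$N_b(\Delta)=N_0(\Delta)+\sum_{k=0}^{b-1}d(T^k\Delta),\qquad0\le b\le K.\tag{3.2}$$

Call $\Delta$ *empty* if $N_0(\Delta)=N_1(\Delta)=0$. At most $4\omega m+O(1)<K$ cells are not empty. So these cells split into strings $T\Delta,\dots,T^{b-1}\Delta$, where $\Delta$ and $T^b\Delta$ are empty and $b\le4\omega m+O(1)$. For each string, put
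$$e(T^k\Delta)=N_k(\Delta)\quad(0<k<b),\qquad\chi(T^{b-1}\Delta)=N_b(\Delta).\tag{3.3}$$
Let $e$ and $\chi$ vanish wherever this does not define them. Then (3.2) says that
$$d=\chi+e\circ T-e,\qquad\chi\ge0,\quad e\ge0.\tag{3.4}$$
In particular, $\sum\chi=2\omega$.

Each function $f_{-m,k}$ used in (3.3) has modulus at least $1$ at a corner of $\Delta$, and at most $e^{Cm}$ within distance $h$ of that corner. Since $\Delta$ has diameter at most $3\varepsilon$, Jensen's formula gives $N_k(\Delta)\le C/\kappa$. Thus $J=\sum e\le C_0m$, with $C_0$ independent of $y$.

*The support of $\chi$.* The lines $\operatorname{Im}x=y_0$ and $\operatorname{Im}x=y$ consist of good points. Let $\chi_+$ be the sum of $\chi$ over the cells between them; it equals the sum of $d$ over these cells. Fix $m$ and let $j\to\infty$. By (2.3), $f_j$ has $j\chi_++O(1)$ zeros between the lines. But (2.2) applies on both lines and shows that this number is bounded. Hence $\chi_+=0$. By symmetry, $\chi$ is supported on central cells.

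*Factorization.* Let $\zeta_\Delta$ be the center of $\Delta$, with real part in $[0,1)$. Put $g(x)=\prod s(x-\zeta_\Delta)^{e(\Delta)}$, and let the $z_i$ be the centers $\zeta_\Delta$, each repeated $\chi(\Delta)$ times. By (3.4), the real periodic function
$$W(x)=\frac{\mu_m(x)\,g(x)}{\phi(x)\,g(x+\alpha)}$$
has as many zeros as poles in each cell. Pair them as $(\zeta,\zeta')$, using representatives near $\zeta_\Delta$, and put $\Xi(x)=\prod s(x-\zeta)/s(x-\zeta')$. The function $\Xi$ is real and periodic. It equals $1+O(m\varepsilon)$ for $\operatorname{Im}x\ge y-\eta$, and $1+O(m\sqrt\varepsilon)$ on $\mathbb T$ outside a set of measure $O(m\sqrt\varepsilon)$.

On $|\operatorname{Im}x|\le y+2\eta$ we have $W=\pm\Xi e^H$, with $H$ real, periodic, and holomorphic. Adding $1$ to $z_1$ if necessary, we may take the plus sign. On the line $\operatorname{Im}x=y+2\eta$, compare this with (1.3), using
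$$s(x-\zeta)=ie^{-i\pi(x-\zeta)}\bigl(1-e^{2\pi i(x-\zeta)}\bigr).\tag{3.5}$$
The logarithm of the last factor has only positive Fourier modes. So, up to such modes and modulo $2\pi i$,
$$L+2\pi i\theta+\psi(x)=H(x)+i\pi\Bigl(\sum z_i-J\alpha\Bigr)+O(m\varepsilon).$$
Let $H_0$ be the real function of mean zero that has the same negative modes as $\psi$. Since $H$ is real, we obtain $H=L+H_0+O(m\varepsilon)$ for $|\operatorname{Im}x|\le y+\eta$. This proves (3.1). We also obtain
$$\sum z_i=2\theta+J\alpha+O(m\varepsilon)\pmod 2.\tag{3.6}$$
**QED**

For a simple factor, (3.6) gives the sum of the two zeros. The rotation number gives their difference.

**Proposition 3.2.** *Let $A$ be simple, and let $\theta$ be given by (1.3) for the section $u=Pv/(wPv)$. Then (3.1) holds with $\phi$ replaced by $\varphi$ and $g$ replaced by $g/D$, where*
$$D(x)=\prod_{k=1}^{k_+}s(x-\theta+\rho-k\alpha)\prod_{k=1}^{k_-}s(x-\theta-\rho-k\alpha),\qquad k_\pm\ge0,\quad k_++k_-=J .$$

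**Proof.** Assign to a nonzero vector $\xi\in\mathbb R^2$ an angle $\pi\Theta$, with the origin chosen so that $w\xi=|\xi|\sin\pi\Theta$. Lift the action of $A$ on angles to $\mathbb T\times\mathbb R$, and let $\rho$ be the rotation number of this lift. Starting from a fixed angle for $v$, let $\pi\Theta_{a,b}(t)$ be the lifted angle of $A^{*(b-a)}(t+a\alpha)v$.

The function $\sigma_{a,b}=\lfloor\Theta_{a,b}\rfloor$ is periodic in $t$, and the sign of $f_{a,b}$ is $(-1)^{\sigma_{a,b}}$. It jumps by $\pm1$ across real zeros of $f_{a,b}$ of odd order, and across no other points. Put $\tau=\sigma_{-m,1}-\sigma_{-m,0}$. This function is bounded uniformly in $m$.

We claim that, under the hypothesis of Lemma 2.3 for real $t$,
$$\sigma_{a,b+1}(t)-\sigma_{a,b}(t)=\tau(t+b\alpha).\tag{3.7}$$
Let $b-a>m$, and let $\xi,\xi'$ be the vectors that define $\Theta=\Theta_{a,b}$ and $\Theta'=\Theta_{a+1,b}$. Then $\det[\xi,\xi']=O(1)$, so (2.3) gives
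$$|\sin\pi(\Theta-\Theta')|\le\frac C{|\xi||\xi'|}\le Ce^{-mL}|\sin\pi\Theta| .$$
Thus $\Theta-\Theta'$ is within $O(e^{-mL})$ of an integer, and this integer is $\sigma_{a,b}-\sigma_{a+1,b}$. The same holds with $b+1$ in place of $b$. The two integers agree, since the lifted map is Lipschitz and commutes with $\Theta\mapsto\Theta+1$. Increasing $a$ up to $b-m$ proves (3.7).

The sequence $j\mapsto\int\sigma_{0,j}$ is additive up to a bounded error, so it equals $2\rho j+O(1)$. Take $j=\lfloor1/\varepsilon\rfloor$, sum (3.7) with $a=0$ over $m\le b<j$, and integrate. The excluded set has measure $O(jm^2\varepsilon^3)$, and the integrands are $O(j)$. Hence
$$\int_0^1\tau(t)\,dt=2\rho+O(\varepsilon).\tag{3.8}$$

For a central cell $\Delta$, let $N'_b(\Delta)$ be the increment of $\sigma_{-m,b}$ across $\Delta\cap\mathbb R$. Non-real zeros in $\Delta$ come in pairs, so $|N_b'|\le N_b$ and $N_b'\equiv N_b\pmod2$. By (3.7), the numbers $N_b'$ satisfy (3.2), with $d$ replaced by the increment $d'$ of $\tau$. Define $e'$ and $\chi'$ from $N'$ by (3.3), using the same strings. Then
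$$d'=\chi'+e'\circ T-e',\qquad|\chi'|\le\chi,\quad|e'|\le e,\quad\chi'\equiv\chi,\quad e'\equiv e\pmod 2 .$$
We have $\sum\chi=2$. Also $\sum\chi'=0$, because $\tau$ is periodic. So the two zeros of $\phi$, which may coincide, can be labeled $z_\pm$ in such a way that $z_\pm$ contributes $\pm1$ to $\chi'$.

Put $\tau_g(t)=\sum e'(\Delta)\lfloor t-\zeta_\Delta\rfloor$, the sum being over central cells. The two sides of
$$\tau(t)=\lfloor t-z_+\rfloor-\lfloor t-z_-\rfloor+\tau_g(t+\alpha)-\tau_g(t)\tag{3.9}$$
have the same increment across each cell. So, after adding an integer to $z_-$, (3.9) holds at all real grid points. Both sides are $O(m)$, and both are constant on all but $O(m)$ cells. Integrating and using (3.8), we find that
$$2\rho=z_--z_++J'\alpha+O(m^2\varepsilon),\qquad J'=\sum e' .\tag{3.10}$$

The signs of $\mu_m(t)$, $g(t)$, and $s(t-z)$ are $(-1)^{\tau(t)}$, $(-1)^{\tau_g(t)}$, and $(-1)^{\lfloor t-z\rfloor}$. Hence (3.9) shows that $W>0$ at the real grid points. So the present representatives $z_\pm$ give the plus sign in $W=\pm\Xi e^H$, and (3.1) and (3.6) hold for them.

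Non-central cells come in conjugate pairs, so $J'\equiv J\pmod2$. Also $|J'|\le J$. Thus $k_\pm=(J\pm J')/2$ are nonnegative integers. From (3.6) and (3.10),
$$z_\pm=\theta\mp\rho+k_\pm\alpha+j_0+O(m^2\varepsilon),$$
with the same integer $j_0$ for both signs. Therefore $\phi(x)=\varphi(x)D(x)/D(x+\alpha)$, up to the error allowed in (3.1). **QED**

## 4. Typical base points

The function $g$ has $o(q)$ zeros, so it hardly varies on most windows of size $1/q$. The following standard estimate makes this precise.

**Lemma 4.1.** *Let $g$ be holomorphic on $|\operatorname{Im}x|\le h$, with $|g|$ periodic. Assume that $|g|\le e^M$ and $\max_{\mathbb T}|g|\ge1$, where $M\ge1$. For $\Lambda\ge1$ and small $t>0$,*
$$\sup_{|\xi|\le t}\log\left|\frac{g(x+\xi)}{g(x)}\right|\le C\Lambda Mt+C(\Lambda Mt)^2$$
*for all $x\in\mathbb T$ outside a set of measure $1/\Lambda$. The constant depends only on $h$.*

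**Proof.** By the three circles theorem, Jensen's formula, and the Borel–Carathéodory inequality, $\mathbb T$ is covered by finitely many disks on which $g(x)=e^{H(x)}\prod(x-\zeta_i)$, with at most $CM$ factors and $|H'|\le CM$. Since $\log|1+u|\le\operatorname{Re}u+|u|^2/2$, it suffices to show that
$$\Bigl|\sum(x-\zeta_i)^{-1}\Bigr|\le C\Lambda M,\qquad\sum|x-\zeta_i|^{-2}\le C\Lambda^2M^2$$
outside a set of measure $O(1/\Lambda)$. The first bound is the weak type inequality for Cauchy transforms, applied separately to the zeros in each half-plane. For the second, remove intervals of length $1/(\Lambda M)$ about the points $\operatorname{Re}\zeta_i$ and use Markov's inequality. **QED**

**Proof of Theorem 1.5.** Use Convention 2(b), and write $q=q_n$. In this proof, all limits are in measure on $\mathbb T$.

Let $\varphi_n=\phi$ be given by Proposition 3.1. We may assume that $J$ is even, so that $g$ is periodic. Indeed, (3.1) is unchanged if we replace $z_1$ by $z_1+\alpha$ and $g(x)$ by $g(x)s(x-z_1-\alpha)$.

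For $l\ne0$ we have $|\sum_{k<q}e^{2\pi ilk\alpha}|\le\pi|l|$, and for fixed $l$ this sum tends to zero. So the Birkhoff sums of $H_0$ of length $q$ tend to zero. Lemma 4.1, with $M=O(m)$ and $t=2/q$, together with the Schwarz lemma, gives $g(x+q\alpha)/g(x)\to1$. Since $q\le m^2$, the errors and exceptional sets in (2.3) and (3.1) remain negligible over $q+m$ steps. Thus
$$\frac{f_{-m,q}(x)}{f_{-m,0}(x)}=e^{qL}\varphi_n^{*q}(x)\,(1+o(1)).\tag{4.1}$$
If $A$ is simple, the same argument with $g/D$ gives (4.1) with $\varphi_n=\varphi$. Replacing $\theta$ by $\theta+\alpha$ multiplies $\varphi^{*q}(x)$ by $\varphi(x-\alpha)/\varphi(x+q\alpha-\alpha)\to1$. So the representative of $\theta$ does not matter.

Now define $u=Pv/(wPv)$ and its multiplier $\mu$ almost everywhere on $\mathbb T$. Then $P=u\,wP$. By Oseledets' theorem, $|\mu^{*j}|\to\infty$ and
$$A^{*j}(x)=\mu^{*j}(x)\bigl[u(x+j\alpha)\,wP(x)+o(1)\bigr]$$
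as $j\to\infty$. Taking $j=q$ gives $A^{*q}/\mu^{*q}\to P$, because translation is continuous in measure. Taking $j=m$ gives $A^{*m}(x-m\alpha)v/f_{-m,0}(x)\to u(x)$. Since $wPu=1$, the left side of (4.1) equals $\mu^{*q}(x)(1+o(1))$. This proves (1.7).

By Parseval's identity,
$$\int_0^1\log^2|s^{*q}(x)|\,dx=\frac12\sum_{l\ge1}\frac{\sin^2\pi lq\alpha}{l^2\sin^2\pi l\alpha}.$$
The terms with $l<q$ contribute at most $Cq^{-2}\sum_{l<q}\langle l\alpha\rangle^{-2}\le C$. For $i\ge1$, the terms with $iq\le l<(i+1)q$ contribute at most $C(iq)^{-2}\sum_l\min(q,\langle l\alpha\rangle^{-1})^2\le Ci^{-2}$. This proves the $L^2$ bound.

It follows that $\varphi_n^{*q}$ and $e^{-qL}A^{*q}$ are bounded in measure. Apply Lemma 4.1, with $M=O(q)$ and $t=2R/q$, to $\varphi_n^{*q}$ and to the functions $wA^{*q}v$ for four independent generic choices of $(v,w)$. We find that the entire function of $z$ in (1.8) is bounded on $|z|\le2R$, uniformly in $n$, outside sets of $x$ of arbitrarily small measure. By (1.7), it tends to zero for each fixed real $z$.

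By Montel's theorem, a holomorphic function with a given bound on $|z|\le2R$ is as small as we like on $|z|\le R$, provided it is small enough on a suitable finite set of real points. This proves (1.8). **QED**

## 5. Diagonalization and consequences

In this section $A$ is simple and $\beta(\alpha)=0$. Then Proposition 3.2 holds at all large scales, with one and the same $\varphi$. We sum over the scales to obtain an exact diagonalization. Given an integer $l\ge0$, put
$$\Phi_M(x)=\prod_{k=-l}^M\varphi(x-k\alpha),\qquad\Psi_M(x)=\prod_{k=-l}^M\varphi(x+k\alpha).$$
By Lemma 2.1, both have modulus at least $e^{-o(M)}$ at any nonresonant point.

**Theorem 5.1.** *There are $l\ge0$, $y>0$, $c>0$, and periodic holomorphic functions $R_M,R'_M$ from the strip $|\operatorname{Im}x|<y/2$ to $\mathbb C^2$, of size $O(e^{-cM})$, such that the series*
$$U=\sum_{M\ge0}\frac{R_M}{\Phi_M},\qquad V=\sum_{M\ge0}\frac{R_M'}{\Psi_M}$$
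*satisfy, at every nonresonant point of the strip,*
$$A(x)U(x)=e^L\varphi(x)U(x+\alpha),\qquad A(x)V(x)=\frac{V(x+\alpha)}{e^L\varphi(x)},\qquad\det[U,V]=1.\tag{5.1}$$

**Proof.** We use Convention 2(a), and first work on the open band $|\operatorname{Im}x-y|<\eta$. Since $\beta(\alpha)=0$, every periodic holomorphic function of mean zero on an open band is a holomorphic coboundary there.

Suppose first that $\theta$ is as in Proposition 3.2. By (1.3) and (3.5),
$$\mu(x)=e^L\varphi(x)X(x+\alpha)/X(x),$$
with $\log X$ periodic and holomorphic. So $U^\circ=Xu$ satisfies the first equation in (5.1) on the band, and $wU^\circ=X$.

Write $H_0(x)=H_1(x+\alpha)-H_1(x)$ with $H_1$ real, and put $Z=Xe^{-H_1}D/g$. Since $D$ and $g$ have the same number of factors, $\log Z$ is periodic. By Proposition 3.2, $Z(x+\alpha)/Z(x)=1+O(\varepsilon^{1/3})$. The function $\log Z(x+\alpha)-\log Z(x)$ has mean zero, so it is $O(\varepsilon^{1/3})$. Its Fourier series shows that $\log Z$ is constant up to $O(\varepsilon^{1/3})$ on $\operatorname{Im}x=y$. On this line, therefore,
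$$wU^\circ=b_m\,e^{H_1}\frac gD\,\bigl(1+O(\varepsilon^{1/3})\bigr),\qquad b_m\in\mathbb C.\tag{5.2}$$

An unstable section that satisfies the first equation in (5.1) is unique up to a constant. Replacing $\theta$ by $\theta+\alpha$ multiplies it by $\varphi(x-\alpha)$. So for an arbitrary representative of $\theta$, (5.2) holds with a fixed finite number of additional factors $\varphi(x-k\alpha)^{\pm1}$. Together with $D$, they produce a denominator that divides $\Phi_M$, if $l$ is large and $M\ge C_0m+l$.

Apply this to two independent generic vectors $w$, with $m=\lfloor(M-l)/C_0\rfloor$. For large $M$ we obtain periodic holomorphic vectors $\hat U_M$ on $|\operatorname{Im}x|\le y$ such that
$$\|\hat U_M-\Phi_MU^\circ\|\le Ce^{(7y-c_1)M}\quad(\operatorname{Im}x=y),\qquad\|\hat U_M\|\le Ce^{7yM}\quad(\operatorname{Im}x=\pm y).\tag{5.3}$$
Here $c_1=\kappa/(3C_0)$ is independent of $y$, and we have used that $|\Phi_M|\le e^{2\pi yM+o(M)}$. The bound on the lower line holds because each $w\hat U_M$ is a constant multiple of a real function. For small $M$, put $\hat U_M=0$.

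Let $V^\circ$ be the stable section on the band with $\det[U^\circ,V^\circ]=1$. It satisfies the second equation in (5.1). The factor $A(-x-\alpha)^{-1}$ is simple, with rotation number $-\rho$. It has the unstable section $\overline{V^\circ(-\bar x)}$, with multiplier $e^L\varphi(-x-\alpha)$, so its model is $\varphi(-x-\alpha)$. The preceding argument, applied to this factor, gives vectors $\hat V_M$ that satisfy (5.3) with $\Psi_MV^\circ$ in place of $\Phi_MU^\circ$. We enlarge $l$ and decrease $c_1$ if necessary.

Now take $y\le c_1/112$, and consider the functions
$$R_M=\hat U_M-\varphi(\cdot-M\alpha)\hat U_{M-1},\qquad\det[\hat U_M,\hat V_M]-\Phi_M\Psi_M,$$
$$\Phi_M(\cdot+\alpha)A\hat U_M-e^L\varphi\,\Phi_M\hat U_M(\cdot+\alpha),$$
as well as the analogues of the first and third for $\hat V_M$. Each is $O(e^{(14y-c_1)M})$ on $\operatorname{Im}x=y$ and $O(e^{14yM})$ on $\operatorname{Im}x=-y$. By the three lines theorem, each is $O(e^{-c_1M/8})$ for $|\operatorname{Im}x|\le y/2$.

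The partial sums of $U$ and $V$ are $\hat U_M/\Phi_M$ and $\hat V_M/\Psi_M$. Dividing by the denominators at a nonresonant point and letting $M\to\infty$ gives (5.1). **QED**

The poles of the terms in these series are dense on $\mathbb R$. Nevertheless, the sums have the following continuity property.

**Lemma 5.2.** *Let $x_0$ be real, with $\varphi(x_0-k\alpha)\ne0$ for $k\ge-l$, and $\log|\varphi(x_0-k\alpha)|=o(k)$ as $k\to+\infty$. If $t=|x-x_0|$ is small and*
$$\langle x-k\alpha-\theta\pm\rho\rangle\ge t^3/(1+k^2),\qquad k\ge-l,\tag{5.4}$$
*then $U(x)=U(x_0)+O(t)$. The same holds for $V$, with $-k\alpha$ replaced by $k\alpha$.*

**Proof.** By Lemma 2.1, $|\Phi_M(x)|\ge t^6e^{-o(M)}$. So for a large constant $\Lambda$, the terms with $M>\Lambda\log(1/t)$ contribute $O(t)$, both at $x$ and at $x_0$.

For the other terms, $t\le e^{-M/\Lambda}$. If $t$ is small, each factor of $\Phi_M$ therefore keeps at least half its size on the segment from $x_0$ to $x$. By Lemma 2.1, $|\Phi_M|\ge e^{-o(M)}$ on this segment, and the derivative of $R_M/\Phi_M$ there is $O(e^{-cM/2})$. Now sum over $M$. **QED**

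**Proof of Theorem 1.4.** Write $q=q_n$ and $\gamma_n=q_n(q_n\alpha-p_n)$, so that $|\gamma_n|<1$. Put $x=x_0+z/q$ and $x'=x+\gamma_n/q$. Then $x'\equiv x+q\alpha\pmod1$.

For large $n$ there is a radius $r_n\in[R+2,R+3]$ with the following property. If $|z|=r_n$, then both $\xi=x$ and $\xi=x'$ satisfy
$$\langle\xi+k\alpha-\theta\pm\rho\rangle\ge q^{-2}/(1+k^2),\qquad k\in\mathbb Z .\tag{5.5}$$
Indeed, the excluded radii have total measure $O(1/q)$. On this circle $x$ is nonresonant, and $|\varphi^{*q}(x)|\ge e^{-o(q)}$ by Lemma 2.1. Let $V^\perp$ be the row vector $\det[\,\cdot\,,V]$. Iterating (5.1) gives
$$\frac{A^{*q}(x)}{e^{qL}\varphi^{*q}(x)}=U(x')V^\perp(x)+O\bigl(e^{-qL}\|V(x')\|\,\|U(x)\|\bigr),\qquad|z|=r_n.\tag{5.6}$$
By Lemma 5.2, the right side is $\mathtt A+O(1/q)$, where $\mathtt A=U(x_0)V^\perp(x_0)$. This matrix has rank one and trace one. It is real, as one sees by taking $z=r_n$.

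The points of an orbit of length $q$ are $1/(2q)$ apart. So $\varphi^{*q}(x)$ has a bounded number of zeros $z_i$ inside the circle. Subtract $\mathtt A$ from the left side of (5.6), multiply by $\prod(z-z_i)$, and apply the maximum principle. This gives (1.6). **QED**

## 6. Periodic orbits

In this section $\alpha$ is a quadratic irrational. For $t\in\mathbb Q(\alpha)$, taking field norms gives Liouville's inequality
$$\langle t+k\alpha\rangle\ge c_t/(1+|k|)\qquad\text{unless }t+k\alpha\in\mathbb Z.\tag{6.1}$$
It remains to find the limits of the scalar products. The case $t=0$ of the next lemma is known [18,19]. As in [17], the proof is a comparison with a rational rotation.

**Lemma 6.1.** *Let $t\in\mathbb Q(\alpha)$. There is an integer $\ell\ge1$ such that, along each residue class of $n$ modulo $\ell$, the numbers $\gamma_n$ converge, and $s^{*q_n}(t+z/q_n)$ converges locally uniformly to a nonzero entire function $\Pi_t(z)$ with only real zeros.*

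**Proof.** Write $t=(a+b\alpha)/d$, with integers $a,b$ and $d>0$. Choose $\ell$ even, such that the partial quotients of $\alpha$ and the pairs $(p_n,q_n)$ modulo $4d$ are eventually $\ell$-periodic. Restrict $n$ to one residue class, and write $p=p_n$, $q=q_n$. Then $q_{n-1}/q$ converges, and $\gamma_n$ converges to a limit $\gamma$.

Write $aq+bp=dj+r$ with $0\le r<d$. Both $r$ and the parity of $j$ are eventually constant. For $i\in\mathbb Z$, define $k_i\in[0,q)$ by $j+k_ip\equiv i\pmod q$, and put
$$\xi_i=\frac{k_i}q-\frac{q-1}{2q},\qquad Z=z+qt-j+\gamma_n\frac{q-1}{2q}.$$
Then $Z\to z+r/d+\gamma/2$, and $t+z/q+k_i\alpha=(Z+j+k_ip+\gamma_n\xi_i)/q$. We use Euler's product for the sine and the identity $\prod_{k<q}s(x+kp/q)=(-1)^{(p-1)(q-1)/2}s(qx)$. They give
$$s^{*q}(t+z/q)=(-1)^{j+(p-1)(q-1)/2}\,s(Z)\lim_{I\to\infty}\prod_{|i|\le I}\Bigl(1+\frac{\gamma_n\xi_i}{Z+i}\Bigr).\tag{6.2}$$
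The sign is eventually constant.

We claim that each $\xi_i$ converges. From $pq_{n-1}-p_{n-1}q=\pm1$ we get
$$\frac{k_i}q\equiv\pm\Bigl[\Bigl(i+\frac rd\Bigr)\frac{q_{n-1}}q-\frac{aq_{n-1}+bp_{n-1}}d\Bigr]+O(1/q)\pmod1 .$$
So $k_i/q$ converges modulo $1$. This proves the claim unless the limit is $0$ modulo $1$. In that case, one of the integers $k\in\{k_i,k_i-q\}$ is $o(q)$, and it satisfies $\langle t+k\alpha\rangle=O(1/q)$. By (6.1), $k$ is eventually the unique integer with $t+k\alpha\in\mathbb Z$. Hence $k_i/q\to0$ if $k\ge0$, and $k_i/q\to1$ if $k<0$.

The sequence $i\mapsto k_i/q$ is an orbit of the rotation by $\pm q_{n-1}/q$, whose partial quotients are uniformly bounded. The sum of $\xi_i$ over a period is zero. By the Denjoy–Koksma inequality, the sum over any $I\ge2$ consecutive indices is $O(\log I)$, uniformly in $n$. By summation by parts, the factors with $|i|>I$ in (6.2) have product $1+O(I^{-1}\log I)$, uniformly in $n$ and for bounded $z$. So we may pass to the limit in (6.2) factor by factor. **QED**

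**Proof of Theorem 1.2.** Take a common period $\ell$ for the two numbers $x_0-\theta\pm\rho$, and fix a residue class $r$. By Lemma 6.1, $\varphi^{*q}(x_0+z/q)$ converges to $\Pi_{x_0-\theta-\rho}(z)\,\Pi_{x_0-\theta+\rho}(z)$. If $\nu=0$, then $x_0$ is nonresonant by (6.1). In this case (1.5) follows from (5.6) and the maximum principle.

Suppose that $\nu>0$. Let $\nu_-$ and $\nu_+$ be the total orders of vanishing of $\varphi$ at the points $x_0+k\alpha$ with $k<0$ and with $k\ge0$, respectively. Then $\nu_-+\nu_+=\nu$. Fix $N$ so large that Lemma 5.2 applies to $U$ at $x_1=x_0-N\alpha$, and hence at all points $x_1-k\alpha$ with $k\ge0$.

We claim that $U(x_1)\ne0$. Suppose otherwise. Taking vertical limits in (5.1), which Lemma 5.2 allows, gives $U(x_1-k\alpha)=0$ for all $k\ge0$. Pick a real nonresonant point $x_*$. By Chebyshev's approximation theorem, $\langle x_1-k\alpha-x_*\rangle<3/k$ for infinitely many $k>0$. For large such $k$, (6.1) shows that $x_1-k\alpha$ satisfies (5.4) relative to $x_*$. Hence $U(x_*)=0$, which contradicts $\det[U,V]=1$.

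For $\xi=x$ or $\xi=x'$ as in (5.5), we now get
$$U(\xi)=\frac{A^{*N}(\xi-N\alpha)U(\xi-N\alpha)}{e^{NL}\varphi^{*N}(\xi-N\alpha)}=\frac{U_0+O(1/q)}{(\xi-x_0)^{\nu_-}},\qquad U_0\ne0 .$$
In the same way, $V(\xi)=(\xi-x_0)^{-\nu_+}(V_0+O(1/q))$ with $V_0\ne0$. The derivation of (5.6) did not use that $x_0$ is nonresonant. So on the circle $|z|=r_n$,
$$q^{-\nu}e^{-qL}A^{*q}(x_0+z/q)=\frac{\varphi^{*q}(x_0+z/q)}{z^{\nu_+}(z+\gamma_n)^{\nu_-}}\bigl(U_0V_0^\perp+O(1/q)\bigr).$$
The fraction is an entire function, by the definition of $\nu_\pm$. The maximum principle gives (1.5), with $\mathtt A=U_0V_0^\perp$ and
$$a_r(z)=\frac{\Pi_{x_0-\theta-\rho}(z)\,\Pi_{x_0-\theta+\rho}(z)}{z^{\nu_+}(z+\gamma)^{\nu_-}}.\tag{6.3}$$
As before, $\mathtt A$ is real. Since $\det[U,V]=1$ and $\nu>0$, we have $\operatorname{tr}\mathtt A=\det[U_0,V_0]=0$. So $\mathtt A$ is nilpotent. **QED**

**Proof of Corollary 1.3.** The factor (1.2) is homotopic to a constant. For $\lambda>1$ and $E$ in the spectrum, $L(y)=\log\lambda+2\pi|y|$ for all $y$, by [10,16]. So $A$ is simple, and $\theta$ can be computed at any height $y>0$. As $y\to\infty$, the unstable section with first component $1$ has multiplier $-\lambda e^{-2\pi i(x+\alpha/2)}(1+o(1))$. Thus $\theta=-\alpha/2$, and Theorem 1.2 applies. Assume from now on that $2\rho\notin\Gamma$. Then $\nu=0$.

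*Nearby factors.* Uniform hyperbolicity on a line $\operatorname{Im}x=y$ is an open condition. So a nearby factor still has slope $L'(y)=2\pi$, and $L(y)$ changes little. By convexity, it has $L>0$ and $\omega\le1$. A uniformly hyperbolic factor has $2\rho\in\Gamma$ [2]. So a nearby factor with rotation number $\rho$ is simple.

For any simple reversible factor, $\tilde u(x)=S\,\overline{u(-\bar x)}$ is a stable section with multiplier $1/\overline{\mu(-\bar x-\alpha)}$. The nonvanishing function $W=\det[u,\tilde u]$ therefore satisfies
$$W(x)\,\overline{\mu(-\bar x-\alpha)}=W(x+\alpha)\,\mu(x).$$
By (1.3), $2\theta+(1+k)\alpha\in\mathbb Z$, where $k$ is the winding number of $W$. So $2\theta\in\Gamma$. We can choose $u$ to depend continuously on $A$. Then $k$ is locally constant, and so is $\theta$. Hence nearby reversible factors with rotation number $\rho$ have the same functions $a_r$.

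*Analyticity.* Write $A_{\delta,E}$ for (1.2) with coupling $\delta$. Twice its rotation number is the integrated density of states [3]. This function of $E$ is continuous and monotone, and it is locally constant only where its value lies in $\Gamma$ [1,2]. So a unique energy $\mathcal E(\delta)$ has rotation number $\rho$. By Aubry duality [3], $\mathcal E(\lambda)=\lambda\mathcal E(1/\lambda)$.

Fix $|\delta_0|<1$. By [14], $A_{\delta_0,\mathcal E(\delta_0)}$ is analytically conjugate to factors arbitrarily close to a constant. By (6.1), $2\rho$ is Diophantine with respect to $\alpha$. So Eliasson's theorem [4,13] shows that this factor is conjugate to a constant rotation $R$, by a real analytic map $B:\mathbb T\to\mathrm{PSL}(2,\mathbb R)$.

We continue the conjugacy in $\delta$ by the usual Newton scheme, with $E$ as counterterm; compare [11] for flows. Suppose that $B(x+\alpha)^{-1}A_{\delta,E}(x)B(x)=Re^{F(x)}$, with $F$ small and traceless. We have $A_{\delta,E+t}=A_{\delta,E}(\mathbf 1+tN)$, where $N=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$. Solve
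$$R^{-1}Y(x+\alpha)R-Y(x)=F(x)+tB(x)^{-1}NB(x)$$
for a number $t$ and a traceless matrix function $Y$.

The divisors have the form $e^{2\pi ik\alpha}-1$ or $e^{2\pi i(k\alpha\pm2\rho)}-1$, and they are controlled by (6.1). The only vanishing divisor belongs to the mean of the antisymmetric part, and we choose $t$ to cancel that mean. This is possible because its coefficient is $\frac12\int(B_{11}^2+B_{12}^2)$, which is bounded away from zero near the initial real $B$. Replacing $(B,E)$ by $(Be^Y,E+t)$ gives an error of size at most $C\eta^{-C}\|F\|^2$, on a strip that is narrower by $\eta$.

The iteration therefore converges uniformly for $\delta$ in a small complex disk about $\delta_0$. Each step is holomorphic in $\delta$, and real for real $\delta$. For real $\delta$, the limit conjugacy is homotopic to the initial one, so the limit energy has rotation number $\rho$. It is thus equal to $\mathcal E(\delta)$, which proves that $\mathcal E$ is analytic at $\delta_0$. **QED**

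## References

[1] R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Commun. Math. Phys. **84**, 403–438 (1982).

[2] M.R. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. **58**, 453–502 (1983).

[3] J. Avron, B. Simon, *Almost periodic Schrödinger operators. II. The integrated density of states*, Duke Math. J. **50**, 369–391 (1983).

[4] L.H. Eliasson, *Floquet solutions for the 1-dimensional quasi-periodic Schrödinger equation*, Commun. Math. Phys. **146**, 447–482 (1992).

[5] J.A. Ketoja, I.I. Satija, *Self-similarity and localization*, Phys. Rev. Lett. **75**, 2762–2765 (1995).

[6] A. Furman, *On the multiplicative ergodic theorem for uniquely ergodic systems*, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797–815 (1997).

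[7] S. Jitomirskaya, *Metal-insulator transition for the almost Mathieu operator*, Ann. of Math. **150**, 1159–1175 (1999).

[8] B.D. Mestel, A.H. Osbaldestin, B. Winn, *Golden mean renormalization for the Harper equation: the strong coupling fixed point*, J. Math. Phys. **41**, 8304–8330 (2000).

[9] M. Goldstein, W. Schlag, *Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions*, Ann. of Math. **154**, 155–203 (2001).

[10] J. Bourgain, S. Jitomirskaya, *Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential*, J. Stat. Phys. **108**, 1203–1218 (2002).

[11] J. Puig, C. Simó, *Analytic families of reducible linear quasi-periodic differential equations*, Ergodic Theory Dynam. Systems **26**, 481–524 (2006).

[12] A. Avila, S. Jitomirskaya, *The Ten Martini Problem*, Ann. of Math. **170**, 303–342 (2009).

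[13] S. Hadj Amor, *Hölder continuity of the rotation number for quasi-periodic co-cycles in* $\mathrm{SL}(2,\mathbb R)$, Commun. Math. Phys. **287**, 565–588 (2009).

[14] A. Avila, S. Jitomirskaya, *Almost localization and almost reducibility*, J. Eur. Math. Soc. **12**, 93–131 (2010).

[15] M. Goldstein, W. Schlag, *On resonances and the formation of gaps in the spectrum of quasi-periodic Schrödinger equations*, Ann. of Math. **173**, 337–475 (2011).

[16] A. Avila, *Global theory of one-frequency Schrödinger operators*, Acta Math. **215**, 1–54 (2015).

[17] P. Verschueren, B. Mestel, *Growth of the Sudler product of sines at the golden rotation number*, J. Math. Anal. Appl. **433**, 200–226 (2016).

[18] C. Aistleitner, N. Technau, A. Zafeiropoulos, *On the order of magnitude of Sudler products*, arXiv:2002.06602 (2020).

[19] C. Aistleitner, B. Borda, *Quantum invariants of hyperbolic knots and extreme values of trigonometric products*, arXiv:2006.08578 (2020).

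[20] H. Koch, *Asymptotic scaling and universality for skew products with factors in* $\mathrm{SL}(2,\mathbb R)$, arXiv:2104.14015 (2021).

[21] H. Koch, *Universal supercritical behavior for some skew-product maps*, arXiv:2203.02036 (2022).

[22] R. Han, W. Schlag, *Avila's acceleration via zeros of determinants and applications to Schrödinger cocycles*, Comm. Pure Appl. Math. **79**, 729–761 (2026).

[23] L. Ge, S. Jitomirskaya, *Supercritical Anderson localization for Diophantine frequencies*, arXiv:2612.25132 (2026).
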